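\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[First eigenvalues and $s$-representations]
{The first eigenvalue of minimal hypersurfaces invariant under $s$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on a minimal $n$-dimensional submanifold of a sphere
which is invariant under an $s$-representation of constant multiplicity
and contains a principal orbit,
every eigenfunction with eigenvalue less than $n$ is invariant.
From this we derive Yau's conjecture on the first eigenvalue
for all closed embedded minimal hypersurfaces invariant under
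certain representations.
These include the adjoint representations of the exceptional Lie groups
and the suspensions of the representations of rank two
with equal multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

The coordinate functions of a closed minimal hypersurface $M^n$
of the unit sphere are eigenfunctions of its Laplacian with eigenvalue $n$.
Yau \cite[Problem 100]{Yau} conjectured that $n$ is
the first positive eigenvalue $\lambda_1(M)$ whenever $M$ is embedded.
Choi-Wang \cite{CW} proved $\lambda_1(M) \ge n/2$,
and Duncan-Sire-Spruck \cite{DSS} and Zhao \cite{Zhao}, among others,
added positive terms which depend on the second fundamental form.
For surfaces, Choe-Soret \cite{CS} verified the conjecture
for the examples of Lawson and Karcher-Pinkall-Sterling
by means of their reflections,
and Pigazzini \cite{Pig} treated the stacked Clifford tori.
In higher dimensions, Tang-Yan \cite{TY} completed the proof
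for isoparametric hypersurfaces, in particular for homogeneous ones,
and Chen \cite{Chen} recently extended it to all hypersurfaces
of constant scalar curvature.
A general argument proposed by Zeng is mentioned in \cite{Chen}.
We do not use it, and \cite{Pig} and \cite{Zhao} regard the conjecture as open.

The next class after homogeneous hypersurfaces consists of those
which are invariant under a group but are not single orbits.
Many known embedded minimal hypersurfaces arise in this way,
for instance the hyperspheres of Hsiang \cite{Hsiang},
the hypertori of Carlotto-Schulz \cite{CaS}
and the examples of Lai-Wei \cite{LW}.
Their curvature need not be constant,
and their metrics are not known explicitly.
In this paper we study the conjecture for such hypersurfaces
when the group acts by an $s$-representation of constant multiplicity.
We first show that an eigenfunction with eigenvalue less than $n$
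is constant on orbits.
Choe-Soret obtained the corresponding fact for a finite group
generated by reflections of the surface.
In our situation the reflections of the Weyl group act on each principal orbit,
but they are not isometries in general.
We use them to compare an eigenfunction with the position vector
by a maximum principle.

This leaves a problem on the Weyl chamber, which we solve in two cases.
The first is that of an irreducible representation
of rank at most three or of type $D_4$, $F_4$, $E_6$, $E_7$, $E_8$.
Here the hypersurface may have cohomogeneity as large as six.
The second is the sum of a trivial line and a representation of rank two
with equal multiplicities.
In both cases we prove Yau's conjecture for every invariant
closed embedded minimal hypersurface,
with no assumption on its curvature or topology.
We do not prove the conjecture without symmetry,
and we do not construct new hypersurfaces.

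The paper is arranged in the following way.
In Section $2$, we recall two integral formulas
and prove an estimate for pairs of reflections.
In Section $3$, we describe invariant minimal submanifolds
in terms of restricted roots.
In Section $4$, we prove that eigenfunctions with small eigenvalue
are invariant (Theorem~\ref{thm:invariant}).
In Section $5$, we prove Yau's conjecture for
the irreducible representations listed above (Theorem~\ref{thm:irreducible}).
In Section $6$, we prove it for suspensions (Theorem~\ref{thm:suspension})
and apply the result to known examples.

\section{Basic formulas and estimates}

Let $\Gamma$ be a Riemannian manifold with a measure
$d\mu = V\,d\mathrm{vol}$, where $V$ is a positive smooth function.
We put $L = V^{-1}\mathrm{div}(V\nabla\,\cdot\,)$.
The following inequality goes back to Barta \cite{Barta}.

\begin{lem}\label{lem:barta}
Let $h$ be a positive smooth function and $P$ a continuous function
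on $\Gamma$ with $Lh \le -Ph$. Then
$$
\int_\Gamma |\nabla F|^2 d\mu \ge \int_\Gamma P|F|^2 d\mu
$$
for every compactly supported Lipschitz map $F$
from $\Gamma$ to a Euclidean space.
\end{lem}

\begin{proof}
Integrate the identity
$|\nabla F|^2 = h^2|\nabla(F/h)|^2 + \langle\nabla h, \nabla(|F|^2/h)\rangle$
by parts.
\end{proof}

When we apply the lemma to a domain in a closed manifold,
with $P$ bounded, it suffices by approximation
that $F$ vanish on the boundary.

\begin{pro}[Choi-Wang \cite{CW}]\label{pro:reilly}
Let $M^n$ be a closed connected embedded minimal hypersurface of $S^{n+1}$,
and let $\Delta f = -\lambda f$ on $M$.
Denote by $u$ the harmonic extension of $f$
to each of the two components of $S^{n+1} - M$. Then
$$
\int_{S^{n+1} - M}|\nabla^2u|^2
= (2\lambda - n)\int_{S^{n+1} - M}|\nabla u|^2.
$$
\end{pro}

\begin{proof}
On a component $\Omega$ with outer normal $\nu$,
Reilly's formula \cite{Reilly} reads
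$$
\int_\Omega\left(|\nabla^2u|^2 + n|\nabla u|^2\right)
= -\int_M\left(2\,\partial_\nu u\,\Delta f
+ \langle\nabla_{\nabla f}\nu, \nabla f\rangle\right).
$$
The first term on the right side equals $2\lambda\int_\Omega|\nabla u|^2$.
The second terms for the two components cancel.
\end{proof}

Next let $W$ be the Weyl group of a root system,
and let $\Phi$ be the set of unit vectors in the directions of the roots.
We denote by $s_\alpha$ the reflection with respect to $\alpha \in \Phi$.
On an orthogonal $W$-module,
$$
Y_\alpha = \frac12(1 - s_\alpha)
$$
is an orthogonal projection.
Angles between such projections were used by Kassabov \cite{Kas}
to estimate spectral gaps of Coxeter groups.
We need the following version.

\begin{lem}\label{lem:dihedral}
Let $\alpha, \gamma \in \Phi$ satisfy
$\langle\alpha, \gamma\rangle = -c$ with $0 < c < 1$,
and put $\beta = s_\alpha\gamma = \gamma + 2c\alpha$.
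For each vector $F$ of an orthogonal $W$-module
there is a number $y$ with $0 \le y \le c|Y_\alpha F|$ such that
\begin{enumerate}
\item $|Y_\beta F| \le |Y_\gamma F| + 2y$,
\item $\langle Y_\gamma F, Y_\alpha F\rangle \ge -y|Y_\gamma F|$,
\item $\langle Y_\gamma F, Y_\alpha F\rangle
+ \langle Y_\beta F, Y_\alpha F\rangle \ge 2y^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $c = \cos(\pi/k)$,
where $k \in \{3, 4, 6\}$ is the order of $s_\alpha s_\gamma$.
Let $T$ be the component of $F$ in the subspace
on which $s_\alpha = s_\gamma = -1$.
On every other irreducible module of the dihedral group
generated by $s_\alpha$ and $s_\gamma$,
the norm of $Y_\gamma Y_\alpha$ is $0$ or $\cos(j\pi/k)$ with $1 \le j < k/2$.
Hence
$$
Y_\gamma Y_\alpha F = T + B, \qquad Y_\gamma F = T + B',
$$
where $B$ and $B'$ are orthogonal to $T$ and $y = |B| \le c|Y_\alpha F|$.
Since
$$
Y_\beta F = s_\alpha Y_\gamma s_\alpha F = s_\alpha Y_\gamma(F - 2Y_\alpha F),
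$$
we get $|Y_\beta F| = |-T + B' - 2B| = |Y_\gamma F - 2B|$, which gives (1).
The equality
$$
\langle Y_\gamma F, Y_\alpha F\rangle
= \langle Y_\gamma F, T + B\rangle = |T|^2 + \langle Y_\gamma F, B\rangle
$$
gives (2).
Finally $s_\alpha Y_\alpha F = -Y_\alpha F$ and the formula for $Y_\beta F$
show that the left side of (3) is $2|Y_\gamma Y_\alpha F|^2 \ge 2y^2$.
\end{proof}

\section{Invariant minimal submanifolds}

In this section we fix our notation for $s$-representations.
We refer to \cite{Helgason} for the structure theory.

Let $\mathfrak g = \mathfrak k + \mathfrak p$ be a Cartan decomposition
of a direct sum of noncompact simple Lie algebras
and an Abelian Lie algebra, the latter being contained in $\mathfrak p$.
Let $K$ be the compact connected group of orthogonal transformations
of $\mathfrak p$ generated by $\mathrm{ad}\,\mathfrak k$.
We call its action an {\it $s$-representation}.
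Thus trivial summands are allowed.
We denote the unit sphere of $\mathfrak p$ by $S$.

Choose a maximal Abelian subspace $\mathfrak a$ of $\mathfrak p$.
Let $Z$ be its centralizer in $K$ and $W = N_K(\mathfrak a)/Z$ the Weyl group.

\begin{dfn}\rm
An $s$-representation has {\it constant multiplicity}
if its restricted root system is reduced and
the multiplicity is constant on each irreducible component.
\end{dfn}

\begin{ex}\label{ex:list}\rm
By the classification of symmetric pairs,
the nontrivial irreducible $s$-representations of constant multiplicity $m$ are
those of the split real forms ($m = 1$),
the adjoint representations of compact simple Lie groups ($m = 2$),
$Sp(k)$ on traceless quaternionic Hermitian matrices ($m = 4$),
$F_4$ on $\mathbf R^{26}$ ($m = 8$), and $SO(m+1)$ on $\mathbf R^{m+1}$.
In the last three cases the root system is of type $A$.
\end{ex}

From now on the multiplicity is assumed to be constant.
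As in Section $2$, we replace the restricted roots by
the set $\Phi \subset \mathfrak a$ of unit vectors in their directions,
and we write $\alpha(a) = \langle\alpha, a\rangle$.
Let $C$ be an open Weyl chamber and $\Phi_+$
the set of elements of $\Phi$ which are positive on $C$.
We denote by $\mathfrak k_\alpha \subset \mathfrak k$
and $\mathfrak p_\alpha \subset \mathfrak p$ the root spaces,
and by $m_\alpha$ their dimension.
We normalize the inner product on $\mathfrak k_\alpha$ by
$$
|[X, a]| = |\alpha(a)|\,|X| \qquad (X \in \mathfrak k_\alpha,\ a \in \mathfrak a).
$$
The space $\mathfrak k_\alpha$ generates a subalgebra
$\mathfrak{so}(m_\alpha + 1)$, whose subalgebra $\mathfrak{so}(m_\alpha)$
lies in the Lie algebra of $Z$.
In particular $Z$ is transitive on the lines of $\mathfrak k_\alpha$.
For every unit vector $X \in \mathfrak k_\alpha$,
the element $\exp \pi X$ represents $s_\alpha$, and $\exp 2\pi X \in Z$.

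The map $(kZ, a) \mapsto ka$ is a diffeomorphism
from $K/Z \times C$ onto the union of the principal orbits.
The complement of this union has codimension at least two.
At $a \in C$ the orbit has tangent space
$\sum_{\alpha \in \Phi_+}\mathfrak p_\alpha$ and normal space $\mathfrak a$.
Its shape operator in the direction $\xi \in \mathfrak a$ is
\begin{equation}\label{eq:shape}
-\frac{\alpha(\xi)}{\alpha(a)}\,\mathrm{id} \quad \mbox{on } \mathfrak p_\alpha
\end{equation}
(see Ikawa-Sakai-Tasaki \cite[Sections 3 and 5]{IST}).

Let $M^n$ be a closed connected embedded minimal submanifold of $S$
which is $K$-invariant and contains a principal orbit.
Then $\Gamma = M \cap C$ is a submanifold,
and $K/Z \times \Gamma$ is identified with an open subset of $M$.
Following Hsiang-Lawson \cite{HL}, we equip $\Gamma$ with the weight
$$
V(a) = \prod_{\alpha \in \Phi_+}\alpha(a)^{m_\alpha},
$$
which is proportional to the volume of the orbit.
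We define $d\mu$ and $L$ as in Section $2$.
The Laplacian of $M$ is the sum of $L$ and the Laplacian of the orbits.

\begin{lem}\label{lem:position}
The position vector $a : \Gamma \to \mathfrak a$ satisfies
$$
La = -na + \sum_{\alpha \in \Phi_+}\frac{m_\alpha}{\alpha(a)}\,\alpha.
$$
\end{lem}

\begin{proof}
By minimality, the Laplacian of $M$ sends the position vector to $-na$.
The Laplacian of the orbit sends it to the mean curvature vector of the orbit,
which is $-\sum m_\alpha\alpha/\alpha(a)$ by (\ref{eq:shape}).
\end{proof}

The next lemma allows us to disregard the singular orbits.

\begin{lem}\label{lem:cutoff}
There are compactly supported Lipschitz functions
$\eta_\tau : \Gamma \to [0, 1]$ such that $\eta_\tau \to 1$ pointwise
and $\int_\Gamma|\nabla\eta_\tau|^2 d\mu \to 0$ as $\tau \to \infty$.
\end{lem}

\begin{proof}
We use the well-known identity
$$
\sum_{\alpha, \beta \in \Phi_+,\ \alpha \ne \beta}
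\frac{m_\beta\langle\alpha, \beta\rangle}{\alpha(a)\beta(a)} = 0.
$$
It holds because the product of the left side and $\prod_{\Phi_+}\alpha(a)$
is a $W$-alternating polynomial of degree less than $\#\Phi_+$.
Put $\psi = \sum_{\Phi_+}\log\alpha(a) \le 0$.
By Lemma~\ref{lem:position} and $|\nabla\alpha| \le 1$,
$$
L\psi = -n\,\#\Phi_+
+ \sum_{\alpha \in \Phi_+}\frac{m_\alpha - |\nabla\alpha|^2}{\alpha(a)^2}
\ge -n\,\#\Phi_+.
$$
Since $M$ is closed, $\eta_\tau = \max\{1 + \psi/\tau,\ 0\}$
has compact support in $\Gamma$. Moreover
$$
\int_\Gamma|\nabla\eta_\tau|^2 d\mu
= -\frac1\tau\int_\Gamma\eta_\tau L\psi\,d\mu
\le \frac{n\,\#\Phi_+}{\tau}\,\mu(\Gamma),
$$
and $\mu(\Gamma)$ is finite.
\end{proof}

\section{Invariance of eigenfunctions}

The purpose of this section is to prove the following theorem,
in which the rank and the codimension are arbitrary.

\begin{thm}\label{thm:invariant}
Let $K$ act on $\mathfrak p$ by an $s$-representation of constant multiplicity.
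Let $M^n$ be a closed connected embedded minimal submanifold of $S$
which is $K$-invariant and contains a principal orbit.
Then every eigenfunction of $M$ with eigenvalue less than $n$ is $K$-invariant.
\end{thm}

We shall regard an eigenfunction as a map from $\Gamma$ to a $W$-module.
Proposition~\ref{pro:nonfixed} controls its component orthogonal to
the $W$-fixed vectors,
and Proposition~\ref{pro:fixed} is used for the other component.

\begin{pro}\label{pro:nonfixed}
Let $E'$ be a finite dimensional orthogonal $W$-module
without nonzero fixed vectors.
Every compactly supported Lipschitz map $F : \Gamma \to E'$ satisfies
$$
\int_\Gamma\Big(|\nabla F|^2
+ \sum_{\beta \in \Phi_+}\frac{m_\beta|Y_\beta F|^2}{\beta(a)^2}\Big)d\mu
\ge n\int_\Gamma|F|^2 d\mu.
$$
\end{pro}

\begin{proof}
Take a relatively compact open subset $\Omega$ of $\Gamma$
with smooth, possibly empty, boundary.
It is enough to show $\lambda \ge n$ whenever $F \ne 0$ solves
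$$
LF = -\lambda F + \sum_{\beta \in \Phi_+}\frac{m_\beta}{\beta(a)^2}Y_\beta F
\quad \mbox{in } \Omega, \qquad F|_{\partial\Omega} = 0.
$$
As $E'$ has no fixed vectors, we can normalize $F$ so that
the maximum of $|Y_\beta F(a)|/\beta(a)$
over $\beta \in \Phi_+$ and $a \in \bar\Omega$ is $1$.
It is attained at a point $a_0 \in \Omega$.

At $a_0$ the maximum is attained by a simple root.
Indeed, suppose that it is attained by a root $\beta$ which is not simple.
Choose a simple root $\alpha$ with $c = \langle\alpha, \beta\rangle > 0$.
Then $\gamma = s_\alpha\beta$ is positive,
and Lemma~\ref{lem:dihedral} (1) gives
$$
\gamma(a_0) + 2c\,\alpha(a_0) = |Y_\beta F(a_0)|
\le |Y_\gamma F(a_0)| + 2c|Y_\alpha F(a_0)|.
$$
This forces $|Y_\alpha F(a_0)| = \alpha(a_0)$.

Fix such a simple root $\alpha$ and put $e = Y_\alpha F(a_0)/\alpha(a_0)$.
The function
$\langle F, e\rangle - \alpha(a) = \langle Y_\alpha F, e\rangle - \alpha(a)$
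is nonpositive and vanishes at $a_0$.
We apply $L$ to it and use Lemma~\ref{lem:position}.
At $a_0$ we obtain
\begin{equation}\label{eq:max}
(\lambda - n)\,\alpha(a_0) \ge \sum_{\beta \in \Phi_+}m_\beta
\left(\frac{\langle Y_\beta F, e\rangle}{\beta(a_0)^2}
- \frac{\langle\alpha, \beta\rangle}{\beta(a_0)}\right).
\end{equation}
The term $\beta = \alpha$ is zero.
If $\beta \perp \alpha$, then $Y_\alpha$ and $Y_\beta$ commute,
so that the term is nonnegative.
Since $\alpha$ is simple, the remaining positive roots are divided into pairs
$\gamma$, $\beta = s_\alpha\gamma$ with $m_\gamma = m_\beta$ and
$\langle\alpha, \beta\rangle = -\langle\alpha, \gamma\rangle = c > 0$.

For such a pair write $\alpha_0, \beta_0, \gamma_0$ for the values at $a_0$.
Then $\beta_0 = \gamma_0 + 2c\alpha_0$ and $|Y_\gamma F| \le \gamma_0$.
By Lemma~\ref{lem:dihedral} (2) and (3),
there is $y \in [0, c\alpha_0]$ such that
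$$
\frac{\langle Y_\gamma F, Y_\alpha F\rangle}{\gamma_0^2}
+ \frac{\langle Y_\beta F, Y_\alpha F\rangle}{\beta_0^2}
\ge -y\gamma_0\left(\frac1{\gamma_0^2} - \frac1{\beta_0^2}\right)
+ \frac{2y^2}{\beta_0^2}.
$$
The right side is decreasing in $y$ on $[0, c\alpha_0]$,
because $(\beta_0^2 - \gamma_0^2)/\gamma_0 \ge 4c\alpha_0$.
Its value at $y = c\alpha_0$ is $\alpha_0(c/\beta_0 - c/\gamma_0)$.
Hence each pair contributes a nonnegative amount to (\ref{eq:max}),
and $\lambda \ge n$ follows.
\end{proof}

Let $U$ be a nontrivial irreducible orthogonal $K$-module,
and let $E$ be its subspace of $Z$-fixed vectors.
The Weyl group acts on $E$, and we denote its fixed space by $E^W$.
Using an orthonormal basis $\{X_j\}$ of $\mathfrak k_\alpha$,
we define a symmetric operator on $E$ by
$$
D_\alpha = -\sum_j X_j^2.
$$
Since $Z$ is transitive on the lines of $\mathfrak k_\alpha$,
\begin{equation}\label{eq:single}
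\langle D_\alpha F, F\rangle = m_\alpha|X_\alpha F|^2
\end{equation}
for $F \in E$ and any unit vector $X_\alpha \in \mathfrak k_\alpha$.
A vector of $E$ is a sum of zonal vectors for $\mathfrak{so}(m_\alpha + 1)$.
On those of degree $k$ we have
$D_\alpha = k(k + m_\alpha - 1)$ and $s_\alpha = (-1)^k$.
Therefore
\begin{equation}\label{eq:parity}
\begin{array}{ll}
\langle D_\alpha F, F\rangle \ge m_\alpha|F|^2
& \mbox{if } s_\alpha F = -F, \\[2pt]
|D_\alpha F|^2 \ge 2(m_\alpha + 1)\langle D_\alpha F, F\rangle
& \mbox{if } s_\alpha F = F.
\end{array}
\end{equation}

Choose a simple ideal $\mathfrak g'$ of $\mathfrak g$ such that
$\mathfrak k' = \mathfrak k \cap \mathfrak g'$ acts nontrivially on $U$.
By irreducibility, $\mathfrak k'$ annihilates no nonzero vector.
Let $\Psi \subset \Phi_+$ be the set of positive roots of $\mathfrak g'$.
We denote their multiplicity by $m$, the rank by $r$, and put $N = \#\Psi$.

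\begin{pro}\label{pro:fixed}
Every eigenvalue $d$ of $D = \sum_{\alpha \in \Psi}D_\alpha$ on $E^W$ satisfies
$$
rd \ge mN + r - 1.
$$
\end{pro}

\begin{proof}
The operator $D$ commutes with $W$, so it preserves $E^W$.
Let $F \in E^W$ be an eigenvector and put
$e_\alpha = \langle D_\alpha F, F\rangle$.
Since $\mathfrak k'F \ne 0$, we have $\sum_\Psi e_\alpha > 0$.
By (\ref{eq:parity}),
\begin{equation}\label{eq:square}
d\sum_\Psi e_\alpha = |DF|^2
\ge 2(m + 1)\sum_\Psi e_\alpha + \sum_\Pi c(\Pi).
\end{equation}
Here $\Pi$ runs over the intersections of $\Psi$ with planes spanned by roots,
and $c(\Pi)$ is the sum of $\langle D_\alpha F, D_\beta F\rangle$
over ordered pairs of distinct elements of $\Pi$.
We claim that
\begin{equation}\label{eq:plane}
c(\Pi) \ge m\left(\frac g2 - 1\right)\sum_\Pi e_\alpha
\qquad \mbox{if } g = \#\Pi \in \{2, 3, 4\}.
\end{equation}
For a standard basis $A_1, A_2, A_3$ of $\mathfrak{so}(3)$,
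that is, one with $[A_1, A_2] = A_3$ and its cyclic permutations,
we have $[A_2, [A_2, A_1^2]] = 2(A_3^2 - A_1^2)$.
In an orthogonal module this gives
\begin{equation}\label{eq:so3}
\langle A_1^2F, A_2^2F\rangle = |A_1A_2F|^2 + |A_1F|^2 - |A_3F|^2.
\end{equation}
When $g = 4$ or $6$, we write $D_l$ and $D_s$ for
the sums of $D_\alpha$ over the long and the short roots of $\Pi$.
In these cases $m = 1$ or $2$ by Example~\ref{ex:list}.

i) The case $g = 2$.
The two root spaces commute, so $c(\Pi) \ge 0$.

ii) The case $g = 3$.
Let $\Pi = \{\alpha, \beta, \gamma\}$, and take unit vectors
$X \in \mathfrak k_\alpha$ and $X' \in \mathfrak k_\beta$.
The corresponding root vectors generate $\mathfrak{sl}(3, \mathbf R)$.
Hence $A_1 = 2X$, $A_2 = 2X'$, $A_3 = 2X''$ is a standard basis
for some unit vector $X'' \in \mathfrak k_\gamma$.
The element $\exp\pi A_1 \in Z$ fixes $F$ and sends $A_2$ to $-A_2$.
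Thus only odd weights of $A_1$ occur in $A_2F$, and $|A_1A_2F| \ge |A_2F|$.
Since $F$ is fixed by $W$, the three numbers $|A_iF|^2$ are all $4e_\alpha/m$.
So (\ref{eq:so3}) gives
$\langle X^2F, X'^2F\rangle \ge e_\alpha/(4m)$.
Summing over orthonormal bases we get
$\langle D_\alpha F, D_\beta F\rangle \ge me_\alpha/4$,
which proves (\ref{eq:plane}).

iii) The case $g = 4$, $m = 1$.
The root spaces span $\mathfrak{so}(3) + \mathfrak{so}(2)$.
The unit vectors for the short roots are $A_1$ and $A_2$.
Those for the long roots are $(A_3 \pm J)/2$,
where $J$ spans $\mathfrak{so}(2)$.
Applying (\ref{eq:so3}) in both orders we have
$$
2\langle A_1^2F, A_2^2F\rangle \ge \langle D_sF, F\rangle - 2|A_3F|^2.
$$
The operators $(A_3 + J)/2$, $(A_3 - J)/2$ and $D_s$ commute.
Decompose $F$ into their joint eigenvectors in the complexification,
and let $\sqrt{-1}\,p$ and $\sqrt{-1}\,q$ be the eigenvalues of the first two.
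The numbers $p$ and $q$ are even integers because $F$ is fixed by $W$.
The eigenvalue of $D_s$ is $j(j + 1) - (p + q)^2$ with $j \ge |p + q|$,
hence at least $|p + q|$.
Therefore (\ref{eq:plane}) follows from
$$
2p^2q^2 + (2|p + q| - 1)(p^2 + q^2) - 2(p + q)^2 \ge 0.
$$
If $q = 0$ the left side is $p^2(2|p| - 3) \ge 0$, and similarly if $p = 0$.
If $p + q = 0$ it is $2p^4 - 2p^2 \ge 0$.
Otherwise it is at least $2p^2q^2 + p^2 + q^2 - 4pq > 0$.

iv) The case $g = 4$, $m = 2$.
The root spaces generate $\mathfrak{so}(5)$, with standard generators $A_{ij}$.
The short root spaces have orthonormal bases $A_{15}, A_{25}$
and $A_{35}, A_{45}$.
The long ones generate the two ideals of $\mathfrak{so}(4)$, and
$$
\sum_{i = 1, 2}\ \sum_{j = 3, 4}|A_{ij}F|^2 = 2\langle D_lF, F\rangle.
$$
By (\ref{eq:so3}) the two short roots contribute at least
$\langle(2D_s - 4D_l)F, F\rangle$ to $c(\Pi)$.
The two long roots contribute a nonnegative amount.
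Only $\mathfrak{so}(4)$-types with even spins $j, j'$ occur in $F$.
Such a type has highest weight $(\mu_1, \mu_2) = (j + j', j - j')$.
Inside the $\mathfrak{so}(5)$-module with highest weight $(l_1, l_2)$,
where $l_1 \ge \mu_1 \ge l_2 \ge |\mu_2|$, the operator $D_s$ acts on it by
$$
l_1(l_1 + 3) + l_2(l_2 + 1) - \mu_1(\mu_1 + 2) - \mu_2^2
\ge \mu_1 + |\mu_2| = 2\max\{j, j'\}.
$$
This is at least $4$ unless $j = j' = 0$.
Hence $2\langle D_lF, D_sF\rangle \ge 8\langle D_lF, F\rangle$,
and $c(\Pi) \ge 2\langle(D_s + D_l)F, F\rangle$ as claimed.

For each $\alpha \in \Psi$ we have
$$
\sum_{\Pi \ni \alpha}\left(\frac{\#\Pi}2 - 1\right)
= \sum_{\beta \in \Psi,\ \beta \ne \alpha}\langle\alpha, \beta\rangle^2
= \frac Nr - 1.
$$
Unless $\Psi$ is of type $G_2$,
(\ref{eq:square}) and (\ref{eq:plane}) now give $d \ge mN/r + m + 2$,
which is more than we need.

v) The case of type $G_2$.
We have to show $d \ge 3m + 1/2$.
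On $E$ the operator $3D_l + D_s$ is the Casimir operator of $\mathfrak k'$,
so it is a scalar.
Thus $F$ is also an eigenvector of $D_l$.
If $D_lF \ne 0$, we apply (\ref{eq:square}) and ii) to the long roots,
which form a closed subsystem of type $A_2$.
The eigenvalue of $D_l$ is then at least $5m/2 + 2 \ge 3m + 1/2$.
If $D_lF = 0$, then $d$ is the Casimir eigenvalue.
For $m = 1$ it is at least the largest eigenvalue of $D_\gamma$
for a short root $\gamma$, so $d \ge 4$ by (\ref{eq:parity}).
For $m = 2$ the Casimir eigenvalue of $G_2$ is $6$
on the seven dimensional module and at least $12$ on the other nontrivial ones.
The zero weight vector of the former is reversed by the short reflections.
Hence $d \ge 12$.
\end{proof}

\begin{pro}\label{pro:module}
Every compactly supported Lipschitz map $F : \Gamma \to E$ satisfies
$$
\int_\Gamma\Big(|\nabla F|^2
+ \sum_{\alpha \in \Phi_+}\frac{\langle D_\alpha F, F\rangle}{\alpha(a)^2}\Big)d\mu
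\ge n\int_\Gamma|F|^2 d\mu.
$$
\end{pro}

\begin{proof}
Write $F = F_0 + F'$ with $F_0 \in E^W$ and $F' \perp E^W$,
and put $F_\alpha = F - Y_\alpha F$.
Since $D_\alpha$ commutes with $s_\alpha$ and $Y_\alpha F = Y_\alpha F'$,
(\ref{eq:parity}) gives
$$
\langle D_\alpha F, F\rangle
\ge m_\alpha|Y_\alpha F'|^2 + \langle D_\alpha F_\alpha, F_\alpha\rangle.
$$
In view of Proposition~\ref{pro:nonfixed}, it remains to prove
\begin{equation}\label{eq:remain}
\int_\Gamma\Big(|\nabla F_0|^2
+ \sum_{\beta \in \Psi}
\frac{\langle D_\beta F_\beta, F_\beta\rangle}{\beta(a)^2}\Big)d\mu
\ge n\int_\Gamma|F_0|^2 d\mu.
\end{equation}

Let $\rho > 0$ be the length of the projection of $a$ to the span of $\Psi$.
Let $O$ be the set of positive roots in the $W$-orbit of $\alpha \in \Psi$.
By irreducibility, $\sum_{\beta \in O}\beta(a)^2 = \#O\,\rho^2/r$.
The vector $F_0$ is the average of $wF_{w^{-1}\alpha}$ over $w \in W$.
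So (\ref{eq:single}) and the Cauchy-Schwarz inequality give
$$
|X_\alpha F_0|^2
\le \Big(\frac1{\#O}\sum_{\beta \in O}|X_\beta F_\beta|\Big)^2
\le \frac{\rho^2}{r\,\#O}
\sum_{\beta \in O}\frac{|X_\beta F_\beta|^2}{\beta(a)^2}.
$$
We sum over $\alpha \in \Psi$ and apply Proposition~\ref{pro:fixed} to get
$$
\sum_{\beta \in \Psi}\frac{\langle D_\beta F_\beta, F_\beta\rangle}{\beta(a)^2}
\ge \frac r{\rho^2}\langle DF_0, F_0\rangle
\ge \frac{mN + r - 1}{\rho^2}|F_0|^2.
$$
The Hessian of $\rho$ on $\mathfrak a$ is nonnegative
with trace $(r - 1)/\rho$.
Thus Lemma~\ref{lem:position} gives
$$
L\rho \le -n\rho + \frac{mN + r - 1}\rho.
$$
Now (\ref{eq:remain}) follows from Lemma~\ref{lem:barta} with $h = \rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Let $\Delta f = -\lambda f$ with $\lambda < n$.
After subtracting its average over $K$,
we may assume that $f$ has mean zero on every orbit.
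We have to show $f = 0$.

Define $F : \Gamma \to L^2(K)$ by $F(a)(k) = f(ka)$,
and let $K$ act on $L^2(K)$ by right translations.
Since the eigenspace of $f$ is finite dimensional,
$F$ takes values in the $Z$-fixed vectors of a finite orthogonal sum
of nontrivial irreducible modules.
For a compactly supported Lipschitz function $\eta$ on $\Gamma$,
the integrals of $|\nabla(\eta f)|^2$ and $(\eta f)^2$ over $M$ are,
up to a common positive factor,
the two integrals of Proposition~\ref{pro:module} for $\eta F$.
We apply that proposition to each summand and obtain
$$
n\int_M\eta^2f^2 \le \int_M|\nabla(\eta f)|^2
= \lambda\int_M\eta^2f^2 + \int_M f^2|\nabla\eta|^2.
$$
By Lemma~\ref{lem:cutoff}, $f$ vanishes on the open set $K/Z \times \Gamma$.
Hence $f = 0$ by unique continuation.
\end{proof}

\section{Hypersurfaces invariant under irreducible representations}

We turn to hypersurfaces.
A closed embedded minimal hypersurface of $S$ is connected
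by Frankel's theorem \cite{Frankel}.
If it is $K$-invariant, then it contains a principal orbit,
since the singular orbits form a set of codimension at least two.
By Theorem~\ref{thm:invariant},
Yau's conjecture for it is therefore a statement on invariant functions.

\begin{thm}\label{thm:irreducible}
Let $K$ act on $\mathfrak p$ by an irreducible $s$-representation
of constant multiplicity.
Assume that its rank is at most three,
or that its restricted root system is of type
$D_4$, $F_4$, $E_6$, $E_7$ or $E_8$.
Then every $K$-invariant closed embedded minimal hypersurface $M^n$ of $S$
satisfies $\lambda_1(M) = n$.
\end{thm}

We keep the notation $m$, $r$, $N$ of Section $4$, now with $\Psi = \Phi_+$.
Then $n = mN + r - 2$.

\begin{lem}\label{lem:roots}
Assume in addition that $r \ge 3$.
For orthonormal vectors $a \in C$ and $v \in \mathfrak a$ we have
$$
m\sum_{\alpha \in \Phi_+}\frac{\alpha(v)^2}{\alpha(a)^2} \ge n.
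$$
\end{lem}

\begin{proof}
Put $T = \sum_{\Phi_+}\alpha(a)^2\alpha(v)^2$.
Since $\sum_{\Phi_+}\alpha(v)^2 = N/r$,
the Cauchy-Schwarz inequality shows that
the sum in the statement is at least $N^2/(r^2T)$.
So it suffices to check
$$
\frac{N^2}{r^2T} \ge N + r - 2.
$$

i) The types $D_4$, $F_4$, $E_6$, $E_7$, $E_8$.
The Weyl groups of types $F_4$, $E_6$, $E_7$, $E_8$
have no quartic invariants other than the multiples of $|x|^4$,
and the root system $D_4$ is preserved by the Weyl group of type $F_4$.
Averaging over the unit sphere we find
$\sum_{\Phi_+}\alpha(x)^4 = 3N|x|^4/(r(r + 2))$.
Polarization gives $T = N/(r(r + 2))$.
Thus $N^2/(r^2T) = N + 2N/r$, and the Coxeter number $2N/r$ is larger than $r$.

ii) The types $A_3$, $B_3$, $C_3$.
Put $\sigma = \sum_{i=1}^3a_i^2v_i^2$.
From $\sum a_iv_i = 0$ and $\sum|a_iv_i| \le 1$ we get $\sigma \le 1/2$.
For $A_3 = D_3$ the elements of $\Phi_+$ are $(e_i \pm e_j)/\sqrt2$ $(i < j)$,
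and $T = (1 - \sigma)/2$.
Hence $N^2/(r^2T) \ge 8 > 7$.
For $B_3$ and $C_3$ we add the three vectors $e_i$, and $T = (1 + \sigma)/2$.
Hence $N^2/(r^2T) \ge 12 > 10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
If $r = 1$ there is no invariant hypersurface.
If $r = 2$, then $M$ is an orbit and its invariant functions are constant.
So let $r \ge 3$, and let $f$ be a nonconstant invariant eigenfunction
with eigenvalue $\lambda$.

The connected group $K$ preserves both components of $S - M$,
so the harmonic extension $u$ of $f$ is invariant.
At a point $a \in C \cap (S - M)$
its gradient lies in $\mathfrak a \cap a^\perp$.
Since $u$ is constant on the orbit, (\ref{eq:shape}) shows that
the Hessian of $u$ restricted to $\mathfrak p_\alpha$ is
$\alpha(\nabla u)/\alpha(a)$ times the metric.
By Lemma~\ref{lem:roots}, $|\nabla^2u|^2 \ge n|\nabla u|^2$ almost everywhere.
Proposition~\ref{pro:reilly} then gives $2\lambda - n \ge n$.
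Together with Theorem~\ref{thm:invariant} this proves $\lambda_1(M) \ge n$,
and the coordinate functions give equality.
\end{proof}

\begin{cor}
Let $G$ be a compact simple Lie group of exceptional type.
Yau's conjecture holds for every $\mathrm{Ad}(G)$-invariant
closed embedded minimal hypersurface of the unit sphere in its Lie algebra.
\end{cor}

\begin{rem}\rm
Lemma~\ref{lem:roots} is false for $A_l$ with $l \ge 4$.
Let $a$ tend to $(1, 0, \dots, 0, -1)/\sqrt2$ keeping $a_1 = -a_{l+1}$,
and let $v$ be proportional to $(l - 1, -2, \dots, -2, l - 1)$.
Then the left side tends to $2m(l + 1) < n$.
Theorem~\ref{thm:invariant} still applies to these representations,
but we do not know the sharp bound for their invariant eigenfunctions.
\end{rem}

\section{Hypersurfaces invariant under suspensions}

In this section $\mathfrak p = \mathbf Re + \mathfrak p'$,
where $e$ is a fixed unit vector and
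$\mathfrak p'$ is an $s$-representation of rank two without trivial summand.
We assume that its root system is reduced and
that all its roots have the same multiplicity $m$.
We put $g = \#\Phi_+ \in \{2, 3, 4, 6\}$,
so that a hypersurface of $S$ has dimension $n = gm + 1$.

\begin{thm}\label{thm:suspension}
Under these assumptions,
every $K$-invariant closed embedded minimal hypersurface $M^n$ of $S$
satisfies $\lambda_1(M) = n$.
\end{thm}

The theorem is clear if $M$ is the equator $e^\perp \cap S$,
and we exclude this case.
Then $t = \langle\,\cdot\,, e\rangle$ is a nonzero invariant eigenfunction
with eigenvalue $n$.
The action on $M$ has cohomogeneity one,
so $M/K$ is a circle or a closed interval, and $\Gamma$ is its interior.

By analyticity $t$ vanishes on only finitely many orbits.
An eigenfunction takes both signs near each of its zeros,
so these orbits are not end points of $M/K$.
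Since $Lt = -nt$ is an ordinary differential equation on $\Gamma$,
all the zeros are simple.

The next lemma is an instance of the two-piece property
of Ros \cite{Ros}; see Naff-Zhu \cite{NZ} for higher dimensions.
We give a direct proof by a two-point maximum principle
of the kind used in \cite{Brendle}.

\begin{lem}\label{lem:twopiece}
The subsets $\{t > 0\}$ and $\{t < 0\}$ of $M$ are connected.
\end{lem}

\begin{proof}
Suppose that $\{t > 0\}$ has two components $M_1$ and $M_2$.
Their closures are disjoint.
Hence $(1 - \langle p, q\rangle)/(t(p)t(q))$
attains a minimum $\kappa > 0$ at some $(p, q) \in M_1 \times M_2$.
Put $Bx = x + \kappa\langle x, e\rangle e$ and $\theta = \kappa(\kappa + 2)$,
so that $B^2x = x + \theta\langle x, e\rangle e$.
The function $1 - \langle Bp, q\rangle$ has its minimum $0$ at this pair.
If $\nu$ is a unit normal field of $M$, the first order conditions are
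$$
Bq = p + c_1\nu_p, \qquad Bp = q + c_2\nu_q,
$$
where $c_1^2 = \theta\,t(q)^2 > 0$ and $c_2^2 = \theta\,t(p)^2 > 0$.
For $X \in T_pM$ we have
$$
\langle BX, q\rangle = 0, \qquad
c_2\langle BX, \nu_q\rangle = \theta\,t(p)\langle X, e\rangle, \qquad
|BX|^2 = |X|^2 + \theta\langle X, e\rangle^2.
$$
Thus the projection $RX$ of $BX$ to $T_qM$ satisfies $|RX| = |X|$.

Let $A$ be the second fundamental form of $M$.
The second order condition says that the quadratic form
$$
Q(X, X') = |RX - X'|^2 - c_1A_p(X, X) - c_2A_q(X', X')
$$
on $T_pM + T_qM$ is nonnegative.
By minimality its trace on the graph of $R$ is zero,
so this graph lies in the kernel of $Q$.
Pairing it with the vectors $(X, 0)$ we get $A_p = 0$.
The field $\nu$ is $K$-equivariant,
so $A_p = 0$ implies that $\mathfrak k$ annihilates $\nu_p$.
Then $\nu_p = \pm e$ and $t(p) = 0$, a contradiction.
The same argument applies to $\{t < 0\}$.
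\end{proof}

Identify $\mathfrak a \cap \mathfrak p'$ with $\mathbf C$
so that the positive real axis bisects the chamber.
We use the coordinates
$$
a = (\tanh x)\,e + z, \qquad z = \frac{\cos y + \sqrt{-1}\sin y}{\cosh x}
\qquad \left(x \in \mathbf R,\ |y| < \frac\pi{2g}\right)
$$
on $C \cap S$.
The metric is $(dx^2 + dy^2)/\cosh^2x$,
and $V$ is proportional to $(\mathrm{Re}\,z^g)^m$.
By Lemma~\ref{lem:position}, the function $b = \mathrm{Im}\,z$ satisfies
\begin{equation}\label{eq:b}
Lb = -(n + P)b, \qquad
P = \frac{mg\sin((g - 1)y)}{|z|^2\sin y\cos gy} > 0,
\end{equation}
where $P$ is extended continuously to $y = 0$.
The curve $\Gamma$ is a geodesic for $V^2$ times the metric (\cite{HL}).
Where it is a graph $y = y(x)$, this means
\begin{equation}\label{eq:ode}
y'' = -(1 + y'^2)\,k[y], \qquad k[y] = mg\tan gy - ny'\tanh x.
\end{equation}
This equation is invariant under $x \mapsto -x$ and under $y \mapsto -y$.

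\begin{lem}\label{lem:nested}
Let $y_+$ be a positive solution of $(\ref{eq:ode})$
on an interval which contains $0$ and $[c, d]$.
There is no solution $y_-$ on $[c, d]$ such that
$y_-(c) = y_-(d) = 0$ and $0 < y_- < y_+$ on $(c, d)$.
\end{lem}

\begin{proof}
First we show $k[y_+] > 0$. This holds at $x = 0$.
At a smallest positive zero of $k[y_+]$
we would have $y_+' > 0$ and $y_+'' = 0$.
Since $mg^2 > n$, this would give
$$
k[y_+]' = \left(\frac{mg^2}{\cos^2gy_+} - \frac n{\cosh^2x}\right)y_+' > 0,
$$
which is impossible. Negative zeros are excluded by symmetry.

If $y_-$ exists, then $y_+/y_-$ attains a minimum $\tau > 1$ in $(c, d)$.
At that point $y_+ = \tau y_-$, $y_+' = \tau y_-'$ and $y_+'' \ge \tau y_-''$.
Since $\tan(\tau s) > \tau\tan s$ for $0 < \tau s < \pi/2$,
we have $\tau k[y_-] < k[y_+]$ there. Hence
$$
-\tau y_-'' < (1 + y_-'^2)\,k[y_+] \le (1 + y_+'^2)\,k[y_+] = -y_+'',
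$$
a contradiction.
\end{proof}

\begin{pro}\label{pro:crossing}
If $M/K$ is a circle, then $b$ has exactly two zeros on $\Gamma$.
\end{pro}

\begin{proof}
In this case $\Gamma$ is a simple closed curve,
and the zeros of $b$ are simple by (\ref{eq:b}).
By Lemma~\ref{lem:twopiece} the sets $\{t > 0\}$ and $\{t < 0\}$ are open arcs.
Each of them contains a zero of $b$.
Otherwise Lemma~\ref{lem:barta} with $h = |b|$ and $F = t$ would give
$n\int t^2d\mu \ge \int(n + P)t^2d\mu$ on that arc.

Since $Lt = -nt$, the critical points of $t$ are strict local maxima
where $t > 0$ and strict local minima where $t < 0$.
So there are just two of them,
and $\Gamma$ consists of these two points and two graphs $y_- < y_+$
over an interval $(x_1, x_2)$ containing $0$.
At the two points the tangent is parallel to the $y$-axis.
Consequently, if $y_- > 0$ near $x_1$ or $x_2$,
then $y > 0$ at the corresponding end point too.

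We claim that $y_-(0) < 0 < y_+(0)$.
Suppose $y_-(0) > 0$, and let $(c, d)$ be the maximal interval containing $0$
on which $y_- > 0$.
If $d = x_2$, then $b$ has no zero in $\{t > 0\}$.
Hence $d < x_2$, and likewise $c > x_1$.
This contradicts Lemma~\ref{lem:nested}.
Suppose $y_-(0) = 0$.
After replacing $x$ by $-x$ if necessary,
$y_-$ is positive on a maximal interval $(0, d)$.
Again $d < x_2$, and we have the same contradiction.
Thus $y_-(0) < 0$, and $y_+(0) > 0$ by symmetry.

Let $c \in (0, x_2]$ be the least positive value of $x$ at a zero of $b$.
If $c = x_2$, this is the only zero in $\{t > 0\}$.
If $c < x_2$, we may assume $y_-(c) = 0$ by symmetry.
Then $y_-$ is positive on a maximal interval $(c, d)$,
and $y_+$ is positive on $[0, d)$.
Lemma~\ref{lem:nested} shows $d = x_2$,
so there is no further zero in $\{t > 0\}$.
In the same way $\{t < 0\}$ contains exactly one zero.
\end{proof}

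\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
Suppose that $f$ is an eigenfunction with eigenvalue $\lambda \in (0, n)$.
By Theorem~\ref{thm:invariant} it is invariant.

First let $M/K$ be an interval.
By Lemma~\ref{lem:twopiece}, $t$ vanishes on exactly one orbit.
Let $c$ be the value of $f$ there.
Lemma~\ref{lem:barta} with $h = |t|$, applied on both sides of this orbit, gives
$$
\lambda\int_Mf^2 = \int_M|\nabla f|^2 \ge n\int_M(f - c)^2 \ge n\int_Mf^2.
$$
This is impossible.

Next let $M/K$ be a circle.
By Proposition~\ref{pro:crossing},
some nonzero linear combination $\varphi$ of $1$, $f$ and $t$
vanishes at all the zeros of $b$.
These three functions are eigenfunctions with distinct eigenvalues at most $n$,
so $\int_M|\nabla\varphi|^2 \le n\int_M\varphi^2$.
However, (\ref{eq:b}) and Lemma~\ref{lem:barta} with $h = |b|$ give
$$
\int_M|\nabla\varphi|^2 \ge \int_M(n + P)\varphi^2 > n\int_M\varphi^2.
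$$
This contradiction completes the proof.
\end{proof}

\begin{cor}
Yau's conjecture holds for the following hypersurfaces:
\begin{enumerate}
\item the $O(p) \times O(p)$-invariant minimal hyperspheres
of Hsiang \cite{Hsiang} in $S^{2p}$ $(p = 2, 3)$,
\item the embedded minimal hypersurfaces
$S^1 \times S^{p-1} \times S^{p-1}$ of Carlotto-Schulz \cite{CaS} in $S^{2p}$,
\item the embedded minimal hypersurfaces $S^1 \times M_0$ of Lai-Wei \cite{LW},
where $M_0$ is any homogeneous isoparametric hypersurface
with three or six principal curvatures,
or with four principal curvatures of equal multiplicity.
\end{enumerate}
\end{cor}

\begin{proof}
By construction each of them is invariant under the suspension
of an $s$-representation of rank two with equal multiplicities.
Hence Theorem~\ref{thm:suspension} applies.
\end{proof}

\end{document}
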